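# Off-diagonal correlations of the Calogero–Sutherland model at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance decay of the one-body density matrix of the bosonic Calogero–Sutherland model at every temperature $T>0$ and chemical potential $\mu$, in the whole repulsive range $\lambda\ge1$ of the interaction parameter. The decay is exponential, and the inverse correlation length is given by explicit one-dimensional integrals. For $\mu>T\ln2$ it equals $[P(\mu)-\mathrm{Re}\,P(\mu+i\pi\lambda T)]/T$, where $P$ is the pressure. The proof expresses the decay rate as the free energy cost of one winding of the world lines, and evaluates this cost from the exact spectrum by a complex saddle point. The known result for impenetrable bosons and the ground-state exponent $\lambda/2$ appear in limiting cases.

## I. Introduction

The Calogero–Sutherland model (CSM) [1] is one of the few interacting quantum gases whose ground-state correlations can be calculated exactly. Using the replica method, Astrakharchik, Gangardt, Lozovik and Sorokin [2] obtained the long-distance asymptotics of its one-body density matrix for arbitrary interaction parameter $\lambda$. For bosons the leading term decays as $x^{-\lambda/2}$. This term, with its amplitude and an error bound, now follows rigorously from the Fisher–Hartwig formula of Chhaibi, Méliot, Najnudel and Nikeghbali [3]. The leading asymptotics of the pair distribution function has been proved by Assiotis [4].

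These results rely on the product form of the ground state, and Ref. [2] left finite temperature as an open question. The thermodynamics of the CSM is known [5,6]. Its thermal one-body density matrix, however, has to our knowledge been calculated exactly only for $\lambda=1$, the case of impenetrable bosons. There the asymptotics was found from Fredholm determinants by Its, Izergin and Korepin [7]; see [8] for recent refinements. For other couplings, bosonization predicts the decay when the temperature is low [9]. For delta-interacting bosons, correlation lengths have been expressed through nonlinear integral equations [10,11], but those methods have no known counterpart for the inverse-square potential.

In this paper we prove that for every $\lambda\ge1$, $T>0$ and $\mu$ the one-body density matrix decays as $e^{-x/\xi+o(x)}$, and we calculate $\xi$ exactly. For $\mu>T\ln 2$ the result is

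$$
\frac1\xi=\frac{P(\mu)-\mathrm{Re}\,P(\mu+i\pi\lambda T)}{T}.\tag{1}
$$

An integral formula covers all $\mu$. The correlation length of this interacting gas is thus fixed by its equation of state, continued to a complex chemical potential.

We use the world-line representation [12] and its winding sectors [13]. The correlation length turns out to compare the free energies of two sectors, much as it compares two transfer matrix eigenvalues in Ref. [11]. As in Ref. [2], the calculation passes through a dual integral and a saddle point, but the dual integral is different and no replica limit is involved.

Section II defines the model and states the result. In Section III we calculate the free energies of the winding sectors, and in Section IV we relate them to the one-body density matrix. Section V derives Eq. (1) and treats limiting cases. Section VI contains our conclusions. The Appendix justifies the saddle-point evaluation.

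## II. The Calogero–Sutherland model

We set $\hbar=2m=k_B=1$, $\beta=1/T$ and $z=e^{\beta\mu}$. On a ring of length $L$ the Hamiltonian is

$$
H=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}V_L(x_i-x_j),\qquad V_L(r)=\sum_{m\in\mathbb Z}V(r+mL),\qquad V(r)=\frac{2\lambda(\lambda-1)}{r^2}.\tag{2}
$$

We assume $\lambda\ge1$, so that $V\ge0$. Wave functions are symmetric and vanish when two particles coincide (the Friedrichs extension).

A complete set of eigenstates is labelled by integers $\kappa_1\ge\dots\ge\kappa_N$ [1,14]. They have energy $\sum_j k_j^2$ and momentum $\sum_j k_j$, where

$$
k_j=\delta\left[\kappa_j+\tfrac\lambda2(N+1-2j)\right],\qquad \delta=2\pi/L.\tag{3}
$$

Let $\Xi_L(\mu)$ be the grand partition function and $g_L(x)=\langle\psi^\dagger(x)\psi(0)\rangle$ the one-body density matrix in the Gibbs state. Introduce

$$
A_\pm(\eta)=\lambda\eta+\ln(1\pm e^{-\eta}),\qquad B(v)=\ln\left(2\cos\tfrac v2\right)+i\left(\lambda-\tfrac12\right)v ,
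$$

and, with $[a]_+=\max(a,0)$ and the principal square root,

$$
p_0(\mu)=\frac1\pi\int_0^\infty[\mu-TA_-(\eta)]_+^{1/2}\,d\eta ,\tag{4}
$$

$$
p_1(\mu)=\frac1\pi\int_0^\infty[\mu-TA_+(\eta)]_+^{1/2}\,d\eta-\frac1\pi\,\mathrm{Re}\int_0^\pi[TB(v)-\mu]^{1/2}\,dv .\tag{5}
$$

The function $P=Tp_0$ is Sutherland's pressure [5]. Since $A_-<A_+$, we have $p_0>p_1$.

**Theorem.** *Let $\lambda\ge1$, $T>0$ and $\mu\in\mathbb R$. Let $g_1(x)$ be either the upper or the lower limit of $g_L(x)$ as $L\to\infty$. Then*

$$
-\lim_{x\to\infty}\frac{\ln g_1(x)}{x}=\frac1\xi=p_0(\mu)-p_1(\mu).\tag{6}
$$

*The correlation length is real-analytic in $\mu$. For $\mu>T\ln2$ it is given by Eq. (1), with $P$ continued along the segment from $\mu$ to $\mu+i\pi\lambda T$.*

Below, $C$ and $c$ denote positive constants that do not depend on $N$, $L$ or $x$.

## III. Winding sectors

### A. World lines

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and let $\mathcal W^t_{a,b}$ be the Brownian bridge measure from $a$ to $b$ with total mass $G_t(b-a)$. We call a path of duration $\beta$ a *strand*. In the Feynman–Kac formula a family of strands has weight $e^{-E_L}$, where

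$$
E_L=\sum_{i<j}\int_0^\beta V_L(\omega_i-\omega_j)\,dt ,
$$

and $E_L=\infty$ if two strands meet on the ring. The corresponding energy on the line, with potential $V$, is denoted by $E$. It satisfies $E\le E_L$.

Strands cannot cross, so a closed configuration shifts the particles cyclically by some number $W$ of places. Its total displacement is $WL$. Let $Z_{N,W}(L)$ be the weight of this sector, and put $\Xi_{L,W}=\sum_Nz^NZ_{N,W}(L)$.

For $W=0$ each strand is a closed *loop*. For $W=1$ the strands join into a single path, so

$$
Z_{N,1}(L)=\frac LN\int\mathcal W^{N\beta}_{0,L}(d\omega)\,e^{-E_L(\omega)}.\tag{7}
$$

The $k_j$ in (3) occupy distinct cells of length $\delta$, and these cells determine the state. Hence for $L\ge1$

$$
\sum_WZ_{N,W}(L)\le (CL)^N/N!\,.\tag{8}
$$

We shall also use Galilean invariance in the following form. *Weighting each configuration by $e^{bD}$, where $D$ is its total displacement, replaces every $k_j$ in the Boltzmann factor by $k_j+ib$.* For real $b$ this is the Cameron–Martin formula for a common drift, which leaves the interaction unchanged. For complex $b$ it follows by analyticity.

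The aim of this section is to prove

$$
\lim_{L\to\infty}L^{-1}\ln\Xi_{L,W}=p_W(\mu),\qquad W=0,1.\tag{9}
$$

### B. Dual representation

Taking $b$ imaginary and extracting the $W$-th Fourier coefficient gives

$$
Z_{N,W}=\sum_{m_1,\dots,m_{N-1}\ge0}\int_{\mathbb R} da\;e^{-2\pi iWa}\,e^{-\beta\sum_jk_j^2},\tag{10}
$$

where now $k_N=\delta[a-\lambda(N-1)/2]$ and $k_j-k_{j+1}=\delta(\lambda+m_j)$. For $W=1$ the terms cancel to exponential order, so the sum cannot be estimated directly.

For $\mathrm{Im}\,y>0$ define

$$
U_W(y)=-i\lambda(y-\pi W)+\ln(1-e^{iy}).
$$

Then (10) equals the nearest-neighbour chain

$$
Z_{N,W}=2\pi\int\prod_{j=1}^{N-1}dy_j\,e^{-U_W(y_j)}\prod_{j=1}^NG_{\beta\delta^2}(y_j-y_{j-1}),\qquad y_0=0,\quad y_N=2\pi W.\tag{11}
$$

Each $y_j$ runs along any horizontal line in the upper half-plane.

To verify (11), insert

$$
e^{-U_W(y)}=e^{-i\pi\lambda W}\sum_{m\ge0}e^{i(m+\lambda)y},\qquad G_{\beta\delta^2}(y)=\int\frac{dk}{2\pi\delta}\,e^{-\beta k^2-iky/\delta}.
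$$

The integral over $y_j$ imposes $k_j-k_{j+1}=\delta(\lambda+m_j)$. The remaining phases combine to $e^{-i\pi\lambda W(N-1)}e^{-2\pi iWk_N/\delta}=e^{-2\pi iWa}$, as required.

### C. Saddle point

Fix a real parameter $\nu$, write $U=U_W$, and consider

$$
Y''=U'(Y),\qquad \tfrac12Y'^2=U(Y)-\beta\nu,\qquad Y(0)=0,\quad Y(\tau)=2\pi W.\tag{12}
$$

We construct a solution $Y=w+i\eta$ with real time $t$ and $\eta>0$. Its duration $\tau$ depends on $\nu$.

Near $y=0$ we have $\beta\nu-U(y)=\ln(1/|y|)+O(1)$. The function

$$
\Theta(y)=\int_0^y\frac{dy'}{i\sqrt{2(\beta\nu-U(y'))}}
$$

therefore has derivative $(1+o(1))/(i\sqrt{2\ln(1/|y|)})$. For each small $\eta$, the function $\mathrm{Im}\,\Theta(w+i\eta)$ is strictly decreasing in $w\in[-\eta,\eta]$ and changes sign. Its zeros form a curve on which $\Theta$ is real. Inverting $t=\Theta(Y)$ on this curve starts the solution, with

$$
Y\sim it\sqrt{2\ln(1/t)},\qquad Y'\sim i\sqrt{2\ln(1/t)}\qquad(t\to0).\tag{13}
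$$

For $W=0$ the solution stays on the imaginary axis, where $U_0=A_-(\eta)$ is increasing. It rises to the point where $TA_-(\eta)=\nu$ and returns to the origin.

For $W=1$ the imaginary part of the energy equation reads $w'\eta'=\mathrm{Im}\,U_1(Y)$. This tends to $\pi\lambda$ as $t\to0$, so initially $w'>0$. In the half-strip $S=\{0<w<\pi,\ \eta>0\}$ we have

$$
\mathrm{Im}\,U_1=\lambda(\pi-w)+\arg(1-e^{iw-\eta})>(\lambda-\tfrac12)(\pi-w)>0,\tag{14}
$$

$$
w''=\mathrm{Re}\,U'=\frac{\sin w}{2(\cosh\eta-\cos w)}>0.\tag{15}
$$

Thus $w'$ and $\eta'$ stay positive in $S$. There is no blow-up, because $U'$ is bounded away from the real axis. By (15), $w$ reaches $\pi$ at a finite time $\tau/2$ with $w'>0$. At that point $\mathrm{Im}\,U_1=0$, so $\eta'=0$. Since $U_1(2\pi-\bar y)=\overline{U_1(y)}$, the reflection $Y(\tau-t)=2\pi-\overline{Y(t)}$ completes the solution.

This trajectory is the saddle point of (11) at the density

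$$
n_W(\nu)=\frac{\tau}{2\pi\sqrt{2\beta}} .
$$

In the Appendix we prove that, for $L=N/n_W(\nu)$ and $N\to\infty$,

$$
\frac1N\ln Z_{N,W}(L)\to-\frac1\tau\int_0^\tau\left[\tfrac12Y'^2+U(Y)\right]dt.\tag{16}
$$

By the energy equation this is equivalent to

$$
\frac1L\ln Z_{N,W}(L)\to p_W(\nu)-\beta\nu\,n_W(\nu),\qquad p_W(\nu)=-\frac1{2\pi}\int_Y\sqrt{TU_W(y)-\nu}\;dy,\tag{17}
$$

where the root equals $Y'/\sqrt{2\beta}$ on the trajectory. For $W=0$ this integral is (4). For $W=1$ the two halves of the trajectory give complex conjugate contributions, so

$$
p_1(\nu)=-\frac1\pi\,\mathrm{Re}\int_0^{\pi+ih}\sqrt{TU_1(y)-\nu}\;dy .\tag{18}
$$

By (14) the principal root is analytic in $S$, and any path in $S$ may be used. Any $h$ with $TA_+(h)>\nu$ is allowed, since changing it alters only the imaginary part.

Now deform the path to $0\to\pi\to\pi+ih$. Using $U_1(\pi-v)=B(v)$ and $U_1(\pi+i\eta)=A_+(\eta)$, we obtain (5).

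Both $p_W$ are real-analytic. For $p_1$ this follows from (18) with a fixed path. For $p_0$ it follows from $p_0=\frac1{2\pi}\int\eta(k)\,dk$, where $TA_-(\eta(k))=\nu-k^2$. Differentiating (4) and (18), and using $dt=dY/Y'$, gives $p_W'=\beta n_W$.

### D. Sum over the number of particles

The limit in (17) depends on $\nu$ only through the density. Call it $\sigma_W(n)$. Wherever $n_W'(\nu)\ne0$, we have $\sigma_W'(n_W(\nu))=-\beta\nu$. Hence no regular value of $n_W$ is taken twice, and by Sard's theorem $n_W$ is monotone.

By (4) and (5), $p_W$ is $O(|\nu|^{1/2})$ as $\nu\to-\infty$ and grows as $\nu^{3/2}$ as $\nu\to+\infty$. So $n_W$ increases from $0$ to $\infty$. Consequently $p_W$ is convex, $\sigma_W$ is continuous, and

$$
\sup_{n>0}\,[\beta\mu n+\sigma_W(n)]=\sup_\nu\,[p_W(\nu)+(\mu-\nu)p_W'(\nu)]=p_W(\mu).\tag{19}
$$

Next, $e^{W^2L^2/4\beta N}Z_{N,W}(L)$ is nondecreasing in $L$. For $W=0$ this is clear from (10). For $W=1$, write the path in (7) as $Lt/N\beta$ plus a bridge from $0$ to $0$. Increasing $L$ then increases all distances between the strands and their periodic images.

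This monotonicity and the continuity of $\sigma_W$ make the convergence in (17) uniform for $N/L$ in compact subsets of $(0,\infty)$. Large values of $N/L$ are negligible by (8). Small values are negligible for $W=0$ by (8) and $p_0>0$, and for $W=1$ by $Z_{N,1}\le LG_{N\beta}(L)$. Equation (9) now follows from (19).

## IV. One-body density matrix

### A. The open world line

Write $\Xi_L\,g_L(x)=\sum_W\Gamma_{L,W}(x)$, where $\Gamma_{L,W}$ is the weight of open configurations with total displacement $x+WL$. We first remove the terms $W\ne0$ by an imaginary boost, in the spirit of Ref. [15].

Every eigenstate (3) has uniform density, so in each of them $|\langle\psi^\dagger(x)\psi(0)\rangle|\le N/L$. For real $b$ the Galilean rule then gives

$$
\sum_We^{b(x+WL)}\Gamma_{L,W}\le\frac TL\,\Xi_L'(\mu+b^2),\qquad \sum_We^{bWL}\,\Xi_{L,W}\le\Xi_L(\mu+b^2).
$$

The function $\ln\Xi_L$ is convex in $\mu$, and by (8) it lies between $0$ and $CL$. For $|b|\le1$ both right-hand sides are therefore at most $Ce^{Cb^2L}\Xi_L(\mu)$.

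Take $b$ small and of either sign. At fixed $x$, the terms $W\ne0$ of both sums $\sum_W\Gamma_{L,W}$ and $\sum_W\Xi_{L,W}$ then contribute $O(e^{-cL})\Xi_L$. In particular, $Tp_0$ is indeed the pressure, and we may replace $g_L$ by $\Gamma_{L,0}/\Xi_{L,0}$.

A configuration in $\Gamma_{L,0}$ consists of loops and one open path $\omega$ from $0$ to $x$, made of some number $N$ of strands. We call this path a *spiral*. Its strands do not cross, so $0<\omega(\beta)<\omega(2\beta)<\dots<x$. Let $\mathbb P_L$ be the probability measure of loops defined by $\Xi_{L,0}$, and let $\Phi(\omega)\ge0$ be the interaction of the spiral with the loops. Then

$$
\frac{\Gamma_{L,0}(x)}{\Xi_{L,0}}=\sum_{N\ge1}z^N\int\mathcal W^{N\beta}_{0,x}(d\omega)\,e^{-E_L(\omega)}\;\mathbb E_L\,e^{-\Phi(\omega)}.\tag{20}
$$

A loop whose starting point lies in $[0,x]$ must meet one of the strands of the spiral. The last factor in (20) therefore requires a hole of length $x$. We show that the spiral contributes $e^{p_1x}$ and the hole $e^{-p_0x}$.

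Fix $M>p_0+|p_1|+1$. Call a family of strands with endpoints in an interval of length $s$ *regular* if it has at most $Ks$ members and stays within $s^{2/3}$ of the interval.

The ordered endpoints of $N$ strands give a weight at most $(Cs)^N/N!$ for loops and $C(Cs)^{N-1}/(N-1)!$ for a spiral. A single strand leaves the allowed region with probability at most $2e^{-s^{4/3}/\beta}$. Hence, for a large fixed $K$ and all large $s$, *irregular spirals and irregular families of loops have total weight at most $e^{-Ms}$.*

### B. Weight of the spiral

Define $\Lambda(x)=\sum_Nz^N\int\mathcal W^{N\beta}_{0,x}(d\omega)\,e^{-E(\omega)}$. We claim that

$$
\ln\Lambda(x)=p_1x+o(x).\tag{21}
$$

By the choice of $M$, the same then holds for regular spirals alone.

The lower bound follows from (9), because (7) and $E\le E_L$ give $\Lambda(x)\ge\Xi_{x,1}/x$. For the upper bound we close the spiral on a slightly longer ring.

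Fix $R>0$, and call a strand *good* if its oscillation is at most $R$. Let $\Lambda^{\rm g}(s)$ be the part of $\Lambda(s)$ in which the first and last strands are good. The terms $N=1$ and $N>Ks$ are negligible.

For $2\le N\le Ks$, add to $\omega$ a function $\chi$ with $\chi(0)=0$. Its slope is $(\varepsilon+2R)/\beta$ on the first and last strands, and $\varepsilon/\beta$ on the others. The path $\tilde\omega=\omega+\chi$ ends at $L'=s+\varepsilon N+4R$.

Each gap between consecutive strands grows by at least $\varepsilon$. Across the end of the ring the gap is

$$
\tilde\omega_1(t)+L'-\tilde\omega_N(t)=\omega_1(t)+[s-\omega_N(t)]+2R+\varepsilon\ge\varepsilon .
$$

In the periodic extension, strands whose labels differ by $m$ are thus at least $\varepsilon m$ apart. Since $V$ is decreasing,

$$
E_{L'}(\tilde\omega)\le E(\omega)+\beta\sum_{m\ge1}\min(m,N)\,V(\varepsilon m)\le E(\omega)+C\varepsilon^{-2}\ln N .
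$$

The Cameron–Martin factor of the shift is

$$
\exp\left[-\tfrac12\int\chi'\,d\omega-\tfrac14\int\chi'^2dt\right]\ge C_R^{-1}\exp\left[-\frac{\varepsilon s}{2\beta}-\frac{\varepsilon^2N}{4\beta}\right].
$$

By (7) and (9), each term of $\Lambda^{\rm g}(s)$ is therefore at most $e^{C\varepsilon s+o(s)}\Xi_{L',1}\le e^{(p_1+C'\varepsilon)s+o(s)}$. Letting $\varepsilon\to0$ gives $\limsup s^{-1}\ln\Lambda^{\rm g}(s)\le p_1$ for every $R$.

Now take any $q>p_1$. Let $f(s)$ be the free weight, including the factor $z$, of one strand that is not good and has displacement $s>0$. Choose $R$ so large that $\int f(s)e^{-qs}ds\le\frac12$. Detach the strands before the first good one and after the last good one, and drop their interactions. This gives

$$
\Lambda\le\sum_{a,a'\ge0}f^{*a}*\Lambda^{\rm g}*f^{*a'}+\sum_{a\ge1}f^{*a}.
$$

Both $e^{-qs}\Lambda^{\rm g}(s)$ and $e^{-qs}f(s)$ are bounded. Hence $\Lambda(x)\le Ce^{qx}$, which proves (21).

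### C. Probability of the hole

Let $\Xi^\circ(s)$ be the partition function of loops on the line with starting points in $[0,s]$. Since $E\le E_L$, it is at least $\Xi_{s,0}$. Conversely, placing a regular family on a ring of length $s+3s^{2/3}$ raises its energy by $O(s^2/s^{4/3})$. By (9),

$$
\ln\Xi^\circ(s)=p_0s+o(s),\tag{22}
$$

and the same holds for regular families alone.

Put $r=x^{2/3}$, and let $I$ be either $[0,x]$ or $[-3r,x+3r]$. We say that $I$ is *empty* if no loop starts in it. Let $\mathcal G$ be the event that:

1. every loop starting at distance $D\ge0$ from $I$ stays within $r+D/2$ of its starting point;
2. for every $k\ge1$, at most $K2^kx$ loops start within distance $2^kx$ of $I$.

Interactions are nonnegative. Therefore the probability of finding at least $j$ loops in a set $\mathcal B$ is at most $m(\mathcal B)^j/j!$, where $m=z\,da\,\mathcal W^\beta_{a,a}$. Enlarging $K$ if necessary, we get, uniformly in $L$,

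$$
\mathbb P_L(\mathcal G^c)\le Cx\,e^{-r^2/\beta}+\sum_{k\ge1}(C/K)^{K2^kx}\le e^{-Mx}.
$$

Let $I^-$ be the interval $I$ shortened by $2r$ at each end. If $\mathcal G$ holds and $I$ is empty, each loop stays at distance at least $r+D/2$ from $I^-$. The interaction of all loops with up to $Kx$ strands confined to $I^-$ is then at most

$$
Cx\Big[\frac x{r^2}+\sum_{k\ge1}\frac1{2^kx}\Big]=O(x^{2/3}).\tag{23}
$$

For a regular family, $E_L-E\to0$ uniformly as $L\to\infty$. In the two bounds below, $L$ is large enough for this difference to be at most $1$.

*Upper bound.* Take $I=[0,x]$. Into a configuration in $\mathcal G$ with $I$ empty, insert any regular family of loops starting in $[3r,x-3r]$. Different choices give different configurations. By (22) and (23),

$$
1\ge\mathbb P_L(\mathcal G,\ I\text{ empty})\,e^{p_0x-o(x)} .
$$

Hence $\mathbb P_L(I\text{ empty})\le e^{-p_0x+o(x)}$. With (20) and (21) this gives $g_1(x)\le e^{(p_1-p_0)x+o(x)}$.

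*Lower bound.* Take $I=[-3r,x+3r]$. Dropping the interaction between the loops that start in $I$ and the others gives $\mathbb P_L(I\text{ empty})\ge1/\Xi^\circ(x+6r)$. Therefore

$$
\mathbb P_L(\mathcal G,\ I\text{ empty})\ge e^{-p_0x-o(x)} .
$$

A regular spiral lies in $I^-$, so on this event $\Phi(\omega)=O(x^{2/3})$ by (23). Keeping only regular spirals in (20) gives $g_1(x)\ge e^{(p_1-p_0)x-o(x)}$.

This proves Eq. (6).

## V. Complex chemical potential and limiting cases

The two chain potentials differ by a constant, $U_1=U_0+i\pi\lambda$. This is the origin of Eq. (1). For real $\nu$, Eq. (4) can be written as

$$
p_0(\nu)=-\frac1\pi\int_0^{y_*}\sqrt{TU_0(y)-\nu}\;dy,\qquad TU_0(y_*)=\nu,\tag{24}
$$

with the root close to the positive imaginary direction near $y=0$.

By (15), $\mathrm{Re}\,U_0'>0$ in the convex domain $S$, so $U_0$ is one-to-one there. It maps the three sides of $S$ to the real axis, the ray $[\ln2,\infty)-i\pi\lambda$, and a curve with real part at most $\ln2$. Its image therefore contains the half-strip $\mathrm{Re}\,U>\ln2$, $-\pi\lambda<\mathrm{Im}\,U<0$.

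For $\mu>T\ln2$, the point $y_*$ and the integral (24) thus continue analytically as $\nu$ moves from $\mu$ to $\mu-i\pi\lambda T$. At the end $\mathrm{Re}\,y_*=\pi$ and $TU_0-\nu=TU_1-\mu$. Comparison with (18) gives

$$
p_1(\mu)=\mathrm{Re}\,p_0(\mu\mp i\pi\lambda T),
$$

where the two signs agree by Schwarz reflection. This proves Eq. (1) and completes the proof of the theorem.

**Impenetrable bosons.** For $\lambda=1$ the pressure is $\frac T{2\pi}\int\ln(1+ze^{-\beta k^2})\,dk$, and Eq. (1) becomes

$$
\frac1\xi=\frac1{2\pi}\int_{-\infty}^\infty\ln\left|\coth\frac{k^2-\mu}{2T}\right|dk .
$$

This is the result of Ref. [7] for positive chemical potential.

**Low temperature.** For fixed $\mu>0$ and $T\to0$, expansion of the square roots in (4) and (5) gives

$$
\frac1\xi\sim\frac T{2\pi\sqrt\mu}\left[\int_0^\infty\ln\coth\frac\eta2\,d\eta+\left(\lambda-\frac12\right)\int_0^\pi v\,dv\right]=\frac\lambda2\,\frac{\pi T}{v_s},
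$$

where $v_s=2\sqrt\mu$ is the speed of sound. The ground-state exponent $\lambda/2$ of Ref. [2] thus appears as the slope of $1/\xi$, as bosonization predicts [9].

**Dilute gas.** For fixed $T$ and $\mu\to-\infty$, only the last integral in (5) survives. It gives $1/\xi=\sqrt{|\mu|}+o(1)$, the value for the ideal Bose gas.

## VI. Discussion and conclusions

We have extended the long-distance asymptotics of the bosonic one-body density matrix from the ground state to all temperatures and chemical potentials, for every real $\lambda\ge1$. A single analytic function describes the crossover from the dilute gas to the quantum liquid.

The exponential decay removes the ground-state singularities of the momentum distribution, which becomes analytic in the strip $|\mathrm{Im}\,k|<1/\xi$. By Eq. (9), the same length governs the probability $e^{-L/\xi+o(L)}$ that the world lines wind once around a ring.

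We have determined the exponential rate but not the prefactor, which is known at $\lambda=1$ [7]. We have also not treated fermions, whose open world lines carry signs. Finally, the proof does not cover $\lambda<1$. The saddle point of Section III C exists for all $\lambda\ge1/2$, but Sections III D and IV use $V\ge0$. For $1/2\le\lambda<1$, Eq. (6) remains a conjecture.

## Appendix: Fluctuations around the saddle point

We prove Eq. (16). Rescale time to $[0,1]$, so that $Y''=\theta U'(Y)$ with $\theta=\tau^2$. For $L=N/n_W(\nu)$, each Gaussian in (11) has variance $\theta/N^2$.

Put $d(t)=\min(t,1-t)$ and $\ell(t)=\ln(e/d)$. By (13), $\eta\ge c\,d\sqrt\ell$ and $|Y'|\le C\sqrt\ell$. Since $U''=-1/(4\sin^2\frac y2)$, we have

$$
|U'|\le C(1+\eta^{-1}),\qquad |U''|\le\eta^{-2},\qquad |U'''|\le C\eta^{-3}.
$$

For real $v$ define $R_t(v)=U(Y+v)-U(Y)-U'(Y)v$, with $Y=Y(t)$. Real shifts do not change $\eta$, so for all real $u$ and $v$

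$$
|R_t(v)|\le C\min\left(\frac{v^2}{d^2\ell},\frac{|v|}d\right),\qquad \left|R_t(v)-\tfrac12U''(Y)v^2\right|\le\frac{C|v|^3}{d^3\ell^{3/2}},\tag{A1}
$$

$$
|R_t(u+v)-R_t(u)-R_t(v)|\le\frac{C|u||v|}{d^2\ell}.\tag{A2}
$$

### 1. Stability

We show that, for some $c>0$ and all real $v\in H_0^1(0,1)$,

$$
-\int\mathrm{Re}\,R_t(v(t))\,dt\le(1-c)\int\frac{v'^2}{2\theta}\,dt.\tag{A3}
$$

For $W=0$ this is immediate, since $\mathrm{Re}\,R_t\ge0$. For $W=1$ put

$$
F(t,a)=\ln|1-e^{ia-\eta(t)}|,\qquad J[h]=\int\left[\frac{h'^2}{2\theta}+F(t,h)\right]dt .
$$

By (15), $w''=\theta F_a(t,w)$. Integration by parts gives

$$
J[w+v]-J[w]=\int\left[\frac{v'^2}{2\theta}+\mathrm{Re}\,R_t(v)\right]dt.
$$

*The path $w$ is the unique global minimizer.* Let $h=\mathrm{dist}(w+v,2\pi\mathbb Z)$, so that $J[h]=J[w+v]$. For $a\in[0,\pi]$, let $t(a)\le\frac12$ be the time at which $w=a$, and put $\rho(a)=w'(t(a))$.

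We have $h'^2\ge2\rho(h)|h'|-\rho(h)^2$, and $h$ goes from $0$ to $\pi$ and back. Hence

$$
J[h]\ge\frac2\theta\int_0^\pi\rho\,da+\int\left[F(t,h)-\frac{\rho(h)^2}{2\theta}\right]dt,
$$

with equality for $v=0$.

The derivative of $F(t,a)-\rho(a)^2/2\theta$ with respect to $a$ is $F_a(t,a)-F_a(t(a),a)$. By (15), $F_a$ strictly decreases with $\eta$ for $0<a<\pi$. Moreover, $\eta$ is symmetric and strictly increasing on $[0,\frac12]$. So this derivative is negative for $a<\mathrm{dist}(w(t),2\pi\mathbb Z)$ and positive for larger $a$.

Thus $J[w+v]\ge J[w]$. Equality forces $h=\mathrm{dist}(w,2\pi\mathbb Z)$, and then $v=0$ by continuity and the boundary values.

*The minimum is nondegenerate.* Differentiating the equation of motion gives

$$
-\frac{(w')''}{\theta}+F_{aa}w'=-F_{at}=\frac{\eta'\sin w\,\sinh\eta}{2(\cosh\eta-\cos w)^2},
$$

which is positive for $t\ne\frac12$. Since $w'>0$, the substitution $v=w'\phi$ yields

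$$
\int\left[\frac{v'^2}\theta+F_{aa}v^2\right]dt\ge\int\frac{-F_{at}}{w'}\,v^2\,dt>0\qquad(v\ne0).
$$

This holds first for compactly supported $v$. It extends to $H^1_0$ by Fatou's lemma and Hardy's inequality $\int v^2/d^2\le4\int v'^2$.

*Compactness.* Consider $\Psi(s,v)=s^{-2}\int\mathrm{Re}\,R_t(sv)\,dt$ for $s\ge0$ and $\int v'^2\le1$. At $s=0$ it is defined as $\frac12\int F_{aa}v^2$. This set of functions $v$ is compact in the uniform norm.

By (A1) and Hardy's inequality, the region $d<\varepsilon$ contributes at most $C/\ell(\varepsilon)$ to $\Psi$. Therefore $\Psi$ is continuous. Also $|\Psi|\le C/s$. The two preceding steps give $\Psi>-1/2\theta$ everywhere, so its infimum exceeds $-1/2\theta$. This is (A3).

*Discrete version.* Let $t_j=j/N$ and $R_j=R_{t_j}$. For a real vector with $v_0=v_N=0$, put

$$
\|v\|^2=\frac{N^2}\theta\sum_j(v_j-v_{j-1})^2 .
$$

Compare $N^{-1}\sum_jR_j(v_j)$ with $\int R_t(v)\,dt$ for the piecewise linear interpolation of $v$. On $d<\varepsilon$ both are at most $C\ell(\varepsilon)^{-1}\int v'^2$, by the discrete and continuous Hardy inequalities. On $d\ge\varepsilon$ they differ by $O(N^{-1/2})\int v'^2$, because there $|\partial_tR_t|\le Cv^2$ and $|\partial_vR_t|\le C|v|$. For large $N$, and with a smaller $c$, we obtain

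$$
-\sum_j\mathrm{Re}\,R_j(v_j)\le\tfrac12(1-c)\|v\|^2.\tag{A4}
$$

### 2. Absence of cancellations

In (11) put $y_j=Y_j+u_j$, with $Y_j=Y(t_j)$ and real $u_j$. Then

$$
Z_{N,W}=\sqrt{2\pi N/\theta}\;e^{-S_N}\,\mathbb E\,e^{X(u)},\qquad X(u)=\sum_j[e_ju_j-R_j(u_j)].
$$

Here $u$ is Gaussian with density proportional to $e^{-\|u\|^2/2}$, and

$$
S_N=\frac{N^2}{2\theta}\sum_j(Y_j-Y_{j-1})^2+\sum_jU(Y_j),\qquad e_j=\frac{N^2}\theta(Y_{j+1}-2Y_j+Y_{j-1})-U'(Y_j).
$$

Since $Y\in H^1$ and $|U(Y)|\le C\ell$, the ratio $S_N/N$ converges to the action in (16). It remains to show that $\ln|\mathbb E\,e^X|=o(N)$.

In the estimates below, $j$ denotes the distance of a site from the nearer end, and $\ell_j=\ln(eN/j)$. We have $0\le\mathbb E\,u_iu_j\le\theta\min(i,j)/N^2$.

Taylor's formula gives $|e_j|\le CNj^{-2}\ell_j^{-1/2}$. For $j\ge2$ this uses $|Y'''|\le C/(d^2\sqrt\ell)$. For $j=1$ it uses $|Y''|\le C/(d\sqrt\ell)$ and the integral form of the second difference.

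Let $Q(u)=-\frac12\sum_jU''(Y_j)u_j^2$ and $\epsilon_N=\sum_jj^{-3/2}\ell_j^{-1/2}$. By dominated convergence, $\epsilon_N\to0$. From (A1) and Wick's theorem,

$$
\mathbb E|X-Q|\le C\epsilon_N,\qquad \Big|\sum_je_jv_j\Big|\le C\epsilon_N\|v\|,\qquad |\mathbb EQ|\le C\ln N,
$$

$$
\mathbb E|Q-\mathbb EQ|^2\le C\sum_{i\le j}\frac1{\ell_i\,j^2\ell_j}\le C\sum_j\frac1{j\ell_j^2}\le C.\tag{A5}
$$

To pass from $X$ to $Q$ in the exponential, we need uniform integrability. We use the dual form of the Gaussian transportation inequality [16]:

$$
\ln\mathbb E\,e^{f(u)}\le\mathbb E\sup_v\left[f(u+v)-\tfrac12\|v\|^2\right].\tag{A6}
$$

Let $f$ be $\mathrm{Re}\,X$ or $\mathrm{Re}\,Q$. By (A4) and its limit for small $v$,

$$
f(v)\le\tfrac12(1-c)\|v\|^2+C\epsilon_N\|v\| .
$$

By (A2) and the Cauchy–Schwarz and Hardy inequalities,

$$
f(u+v)\le f(u)+f(v)+C\|v\|\,b(u),\qquad b(u)^2=\sum_j\frac{N^2u_j^2}{j^2\ell_j^2},\qquad\mathbb E\,b^2\le C .
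$$

Choose $\alpha>1$ with $\alpha(1-c)<1$, and apply (A6) to $\alpha f$. The supremum is at most $\alpha f(u)+C(1+b^2)$, so $\mathbb E\,e^{\alpha(f-\mathbb Ef)}\le C$.

Thus $e^{X-\mathbb EQ}$ and $e^{Q-\mathbb EQ}$ are bounded in $L^\alpha$. Since $X-Q\to0$ in probability, the difference of their expectations tends to zero.

Finally, in coordinates in which $u$ is a standard Gaussian vector, write $Q=-\frac12u^{\mathsf T}\mathsf Au$. The matrix $\mathsf A$ is complex symmetric, with $\mathrm{Re}(1+\mathsf A)>0$ and $\|\mathsf A\|_{\rm HS}^2=2\,\mathbb E|Q-\mathbb EQ|^2\le C$. Its eigenvalues $a_i$ satisfy $\sum_i|a_i|^2\le\|\mathsf A\|_{\rm HS}^2$. Since $|(1+a)e^{-a}|\le e^{|a|^2/2}$ for all complex $a$,

$$
\left|\mathbb E\,e^{Q-\mathbb EQ}\right|=\prod_i\left|(1+a_i)e^{-a_i}\right|^{-1/2}\ge e^{-\|\mathsf A\|_{\rm HS}^2/4}\ge c .
$$

Hence $|\mathbb E\,e^{X-\mathbb EQ}|$ is bounded above and below by positive constants for large $N$. It follows that $\ln|\mathbb E\,e^X|=O(\ln N)$, which proves Eq. (16).
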